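\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\e{{\boldsymbol \varepsilon}}
\def\pf{\noindent {\it Proof.\ }}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}

\begin{document}

\begin{center}
{\Large A Short Proof of the Termination Criterion for\\[3pt]
the $q$-Analogue of Zeilberger's Algorithm}

\vskip 3mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Hou and Mu characterized the bivariate $q$-hypergeometric terms
that have a $qZ$-pair. We give a short and self-contained proof of
their theorem. Necessity follows by summing the telescoping equation
over a long interval and looking at one pole. Sufficiency follows by
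comparing a linear upper bound with a quadratic lower bound for the
dimension of a space of shifts. The proof uses only unique
factorization and linear algebra. It does not require the Ore--Sato
theorem, the fundamental theorem of Wilf and Zeilberger, or a
reduction algorithm.
\end{abstract}

\section{Introduction}

Zeilberger's algorithm \cite{Zeil} and its $q$-analogue \cite{Koo,W-Z}
find a recurrence for a definite sum from a relation satisfied by the
summand. Write
\[ NT(n,k)=T(n+1,k) \qquad\mbox{and}\qquad KT(n,k)=T(n,k+1). \]
A {\it $qZ$-pair} for a bivariate $q$-hypergeometric term $T$ consists
of a nonzero operator
\[ L=a_0(q^n)+a_1(q^n)N+\cdots+a_I(q^n)N^I \]
with polynomial coefficients $a_i$, and a bivariate $q$-hypergeometric
term $G$, such that
\[ LT=(K-1)G. \]
The $q$-analogue of the algorithm terminates exactly when such a pair
exists.

The existence problem was settled by Abramov \cite{Abra} for ordinary
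hypergeometric terms, by Le \cite{Le} for rational functions of $q^n$
and $q^k$, and by Chen, Hou and Mu \cite[Theorem 4.6]{CHM} for all
bivariate $q$-hypergeometric terms. The last result concerns any
decomposition
\[ T=(K-1)T_1+T_2 \]
in which $T_2$ has a normal representation $(r,s,u,v)$ whose
denominator $v(x,y)$ is relatively prime to $v(x,q^jy)$ for all
$j\ne0$. It says that $T$ has a $qZ$-pair if and only if $v$ is
$q$-proper. The definitions are recalled in Section~\ref{sec-terms}.

The proof in \cite{CHM} depends on $q$-analogues of the Ore--Sato
structure theorem and of the fundamental theorem on $k$-free
recurrences, and on the conversion of such a recurrence into a
$qZ$-pair. For these steps it refers to the arguments in the ordinary
case. Necessity is then obtained from a case analysis of the
denominator of $G$. The reduction-based algorithm of Chen, Du, Gao,
Huang and Li \cite{CDGHL} takes the criterion as given. Recently Huang
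\cite{Huang} derived the sufficiency independently, together with
bounds on the order of $L$, by comparing the remainders produced by
that reduction. For the ordinary shift, Du \cite{Du} extended the
criterion to P-recursive sequences by means of integral bases. In this
paper we prove both directions of the theorem of Chen, Hou and Mu
directly from the definitions. We do not pursue order bounds.

We first show that the factors which are not $q$-proper occur only in
the rational part $u/v$ of a term (Lemma~\ref{unit}). This is a known
consequence of the structure theorem \cite{Ab-Pet,CFFL,CHM}. As in
the proofs of that theorem, we compare exponents in the relation
$NK=KN$, but one summation gives all that we need.

For necessity (Lemma~\ref{necessary}) we choose an extreme factor of
$v$, as in \cite[Lemma 4.3]{CHM}, and add up the shifts of the
equation $LT=(K-1)G$. The poles of $G$ then drop out, and there are
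no cases to consider. Adding along an orbit is the idea behind the
discrete residues of Chen and Singer \cite{Ch-Si}.

For sufficiency (Lemmas~\ref{growth} and~\ref{sufficient}) we put
quadratically many shifts of a term over a common denominator of
linear degree. This idea is due to Wilf and Zeilberger \cite{W-Z},
following Fasenmyer, and was generalized by Chyzak, Kauers and Salvy
\cite{CKS}. We shorten it in two places. The denominator is read off
from the normal representation, with no product formula for the term.
The $qZ$-pair comes from the fact that the kernel of $K-1$ has
dimension at most one, with no $k$-free recurrence to convert.

The criterion is stated as Theorem~\ref{criterion}, and two examples
follow it.

\section{Normal Representations and Improper Factors}
\label{sec-terms}

Fix a field $\F$ of characteristic zero and an element $q\in\F$ that
is neither zero nor a root of unity. For $R\in\F(x,y)$ and
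$i,j\in\Z$, a double subscript denotes the shift
\[ R_{i,j}=R(q^ix,q^jy). \]

As usual, identities between terms are read as identities between
their rational coefficients. To be precise, we identify two functions
$\N^2\to\F$ if they agree wherever $w(q^n,q^k)\neq0$, for some nonzero
polynomial $w$ (compare \cite{Ab-Pet}). The functions then form a
vector space over $\F(x,y)$, where $x$ and $y$ act as $q^n$ and $q^k$.
On this space $N$ and $K$ are commuting additive bijections, and
\[ N^iK^j(RT)=R_{i,j}\,N^iK^jT. \]
The pointwise validity of our $qZ$-pairs is explained after
Theorem~\ref{criterion}.

We call $T$ a {\it bivariate $q$-hypergeometric term}, or just a
{\it term}, if $NT$ and $KT$ lie in $\F(x,y)T$. The rational multiples
of $T$ are again terms, and are said to be {\it similar} to $T$. The
next two definitions are those of \cite{CHM}.

\begin{defi}
Write $\bot$ for coprimality in $\F(x)[y]$. A $q$-normal
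representation {\rm(}$q$-NR{\rm)} of a nonzero term $T$ with respect
to $K$ is a quadruple $(r,s,u,v)$ of nonzero polynomials in $\F[x,y]$
such that $y\nmid uv$ and
\[
\frac{KT}{T}=\frac rs\cdot\frac{(u/v)_{0,1}}{u/v},\qquad
u\,\bot\,v,\qquad r\,\bot\,s_{0,j}\quad\forall\,j\in\Z.
\]
We say that $v$ is $\e_y$-free if $v\,\bot\,v_{0,j}$ for all
$j\neq0$. A $q$-NR with respect to $N$ is defined by exchanging the
roles of the two variables.
\end{defi}

\begin{defi}
A nonzero polynomial in $\F[x,y]$ is $q$-proper if each of its
irreducible factors $p$ divides $p_{a,b}$ for some
$(a,b)\in\Z^2\setminus\{(0,0)\}$. A term is $q$-proper if it has a
$q$-NR $(r,s,u,v)$, with respect to $N$ or $K$, in which $v$ is
$q$-proper.
\end{defi}

We call an irreducible polynomial $p\in\F[x,y]$ {\it improper} if it
is not $q$-proper, that is, if no two of the shifts $p_{i,j}$ are
associates. Such a $p$ involves both variables, and its shifts are
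improper as well. Let $\nu_p(R)\in\Z$ be the exponent of $p$ in a
nonzero rational function $R$, and say that $R$ has a {\it pole} at
$p$ if $\nu_p(R)<0$. The rational functions with no pole at $p$,
including $0$, form a ring. The exponent of $p$ in $R_{i,j}$ equals
the exponent of $p_{-i,-j}$ in $R$. Hence, for improper $p$ and
$R\ne0$,
\begin{equation}\label{finite}
\nu_p(R_{i,j})=0\quad\mbox{for all but finitely many }(i,j)\in\Z^2.
\end{equation}

\begin{lem}\label{unit}
Let $(r,s,u,v)$ be a $q$-NR of $T$ with respect to $K$ or $N$, and
write $T=(u/v)H$. Then for every improper $p$,
\[ \nu_p\left(\frac{N^iK^jH}{H}\right)=0,\qquad\forall\,i,j\in\Z. \]
Moreover, $r$ and $s$ are $q$-proper.
\end{lem}

\pf By symmetry we may take the $q$-NR with respect to $K$. Put
$A=NH/H$ and $B=KH/H=r/s$. By \eqref{finite}, the functions
$\alpha(i,j)=\nu_p(A_{i,j})$ and $\beta(i,j)=\nu_p(B_{i,j})$ have
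finite support. From $NKH=KNH$ we get $B_{1,0}/B=A_{0,1}/A$, and so
\begin{equation}\label{compatible}
\beta(i+1,j)-\beta(i,j)=\alpha(i,j+1)-\alpha(i,j).
\end{equation}
Summing over $j$ shows that $\sum_j\beta(i,j)$ does not depend on $i$.
This sum vanishes for large $i$, hence for all $i$. Its terms cannot
have opposite signs, since $\beta(i,j)>0>\beta(i,j')$ would make
$p_{-i,-j}$ a common factor of $r$ and $s_{0,j'-j}$. Thus $\beta=0$.
Now \eqref{compatible} says that $\alpha(i,j)$ does not depend on $j$,
so $\alpha=0$ too.

The first assertion follows because $N^iK^jH/H$ is a product of shifts
of $A^{\pm1}$ and $B^{\pm1}$. The second follows from $\nu_p(r/s)=0$
and $r\,\bot\,s$. \qed

\begin{coro}\label{independent}
Let $(r,s,u,v)$ be any $q$-NR of $T$. Then $T$ is $q$-proper if and
only if $v$ is $q$-proper.
\end{coro}

\pf Let $p$ be improper. By Lemma~\ref{unit} and \eqref{finite}, we
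have $\nu_p(v/u)=\nu_p(K^jT/T)$ for all large $j$. So whether $p$
divides $v$ depends on $T$ alone. \qed

\section{The Criterion for $qZ$-Pairs}

Put $\Delta=K-1$. Let $H$ be a nonzero term and let $M=\F(x,y)H$. Then
$\Delta$ is an $\F(x)$-linear map from $M$ to itself, and for $T\in M$
we have
\begin{equation}\label{reform}
T\mbox{ has a $qZ$-pair}\iff LT\in\Delta M
\mbox{ for some nonzero }L=\sum_{i=0}^I a_iN^i,\ a_i\in\F(x).
\end{equation}
Indeed, let $(L,G)$ be a $qZ$-pair. Since $LT=\Delta G$ is a rational
multiple of $G$, either $LT=0$ or $G\in M$. In the other direction, it
suffices to multiply by a common denominator of the $a_i$.

In the next three lemmas, $T$ is a term with a $q$-NR $(r,s,u,v)$ with
respect to $K$, and $T=(u/v)H$.

\begin{lem}\label{necessary}
If $v$ is $\e_y$-free and $T$ has a $qZ$-pair, then $v$ is $q$-proper.
\end{lem}

\pf By \eqref{reform}, we have $\sum_{i=0}^Ia_iN^iT=\Delta(RH)$ with
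$a_i\in\F(x)$, $a_I\neq0$ and $R\in\F(x,y)$. Apply
$\sum_{j=-m}^{m-1}K^j$, where $m\ge1$, and divide by $H$. This gives
\begin{equation}\label{summed}
\sum_{i=0}^I\sum_{j=-m}^{m-1}
a_i\,\frac{u_{i,j}}{v_{i,j}}\,\frac{N^iK^jH}{H}
=R_{0,m}\,\frac{K^mH}{H}-R_{0,-m}\,\frac{K^{-m}H}{H}.
\end{equation}

Suppose that $v$ has an improper factor $p$. The set
$S=\{(i,j)\in\Z^2: p\mid v_{i,j}\}$ is nonempty, and it is finite by
\eqref{finite}. Replacing $p$ by $p_{a,b}$ translates $S$ by $(a,b)$.
After such a replacement, $S$ contains $(I,0)$ and no pair $(i,j)$
with $i<I$. Since $v$ is $\e_y$-free, $S$ contains no pair $(I,j)$
with $j\ne0$.

We have $\nu_p(a_i)=0$ whenever $a_i\ne0$, and $p\nmid u_{I,0}$ because
$u\,\bot\,v$. So by Lemma~\ref{unit}, exactly one summand on the left
of \eqref{summed} has a pole at $p$, namely the one with
$(i,j)=(I,0)$. Hence the left side has a pole at $p$ for every $m$.
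By Lemma~\ref{unit} and \eqref{finite}, the right side has no pole at
$p$ when $m$ is large. This is a contradiction. \qed

For the converse we bound the dimension of a space of shifts of $T$.

\begin{lem}\label{growth}
If $v$ is $q$-proper, then there is an integer $d\geq1$ such that
\[ V_m={\rm span}_{\F(x)}\{N^{di}K^jT:\ 0\le i,j\le m\} \]
has dimension $O(m)$ as $m\to\infty$.
\end{lem}

\pf By Lemma~\ref{unit}, the polynomial $w=sv$ is $q$-proper. Write
$\sim$ for equality up to a nonzero factor in $\F(x)$. For each
irreducible factor $p$ of $w$ there are integers $d\ge1$ and $e_p$
such that
\begin{equation}\label{period}
p_{d,0}\sim p_{0,e_p}.
\end{equation}
To see this, choose $(a,b)\ne(0,0)$ with $p_{a,b}\sim p$. Changing
both signs if necessary, assume $a\ge0$. If $a>0$, then
$p_{a,0}\sim p_{0,-b}$. If $a=0$, then only one power of $y$ occurs in
$p$, because $q^b$ is not a root of unity, and so $p_{1,0}\sim p$.
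Iterating \eqref{period} gives $p_{di,l}\sim p_{0,e_pi+l}$ for $i\ge0$
and $l\in\Z$. In particular, by passing to a common multiple we may
use the same $d$ for every $p$. Fix a positive integer $c$ greater
than all the $|e_p|$.

Write $NH/H=f/g$ with $f,g\in\F[x,y]$. For $0\le i,j\le m$ we have
\begin{equation}\label{shifts}
\frac{N^{di}K^jT}{H}=\frac{u_{di,j}}{v_{di,j}}\,
\prod_{l=0}^{j-1}\frac{r_{di,l}}{s_{di,l}}\,
\prod_{l=0}^{di-1}\frac{f_{l,0}}{g_{l,0}}.
\end{equation}
From here on, divisibility and degrees refer to $\F(x)[y]$. For each
$p$, the product
$\prod_{l=0}^mp_{di,l}\sim\prod_{l=0}^mp_{0,e_pi+l}$ divides
$\prod_{|l|\le cm}p_{0,l}$. Multiplying over the factors of $w$, with
multiplicity, we see that $\prod_{l=0}^mw_{di,l}$ divides
$\prod_{|l|\le cm}w_{0,l}$. Therefore
\[ D=\prod_{|l|\le cm}w_{0,l}\,\prod_{l=0}^{dm-1}g_{l,0} \]
is a common denominator of the fractions \eqref{shifts}. Both $D$ and
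the numerators in \eqref{shifts} have degree $O(m)$, uniformly in $i$
and $j$. Thus every element of $V_m$ has the form $(P/D)H$, where
$P\in\F(x)[y]$ has degree $O(m)$. \qed

\begin{lem}\label{sufficient}
If $v$ is $q$-proper, then $T$ has a $qZ$-pair.
\end{lem}

\pf All dimensions are over $\F(x)$. The kernel of $\Delta$ on $M$ has
dimension at most one. Indeed, the ratio $R$ of two nonzero elements
of the kernel satisfies $R(x,qy)=R(x,y)$. It therefore takes the same
value at $y=q^j$ for all large $j$, and so lies in $\F(x)$.

Take $d$ and $V_m$ from Lemma~\ref{growth}, and fix $m$ with
$\dim V_m<m^2$. By \eqref{reform}, it is enough to show that some
nontrivial linear combination of $T,N^dT,\ldots,N^{dm}T$ lies in
$\Delta V_m$. Suppose not. Then the span $U$ of these terms satisfies
$\dim U=m+1$ and $U\cap\Delta V_m=0$. Consider the subspaces
\[
W_0=0,\qquad W_j=U+\Delta U+\cdots+\Delta^{j-1}U\quad(1\le j\le m)
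\]
of $V_m$. For $0\le j<m$ we have $W_{j+1}=U\oplus\Delta W_j$, and hence
\[ \dim W_{j+1}\ \ge\ (m+1)+(\dim W_j-1)\ =\ \dim W_j+m. \]
It follows that $\dim W_m\ge m^2>\dim V_m$, a contradiction. \qed

The theorem of Chen, Hou and Mu now follows.

\begin{theo}\label{criterion}
Suppose that a bivariate $q$-hypergeometric term $T$ is written as
\[ T=(K-1)T_1+T_2, \]
where $T_1$ and $T_2$ are similar bivariate $q$-hypergeometric terms.
Let $(r,s,u,v)$ be a $q$-NR of $T_2$ with respect to $K$ in which $v$
is $\e_y$-free. Then the following are equivalent.
\begin{itemize}
\item[{\rm(1)}] $T$ has a $qZ$-pair.
\item[{\rm(2)}] $v$ is a $q$-proper polynomial.
\item[{\rm(3)}] $T_2$ is a $q$-proper term.
\end{itemize}
\end{theo}

\pf All three terms lie in $M=\F(x,y)T_2$. Every operator $L$ as in
\eqref{reform} commutes with $\Delta$, so
$LT-LT_2=\Delta(LT_1)\in\Delta M$. Hence $T$ has a $qZ$-pair if and
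only if $T_2$ has one. Lemmas~\ref{necessary} and~\ref{sufficient},
applied to $T_2$, show that (1) and (2) are equivalent. By
Corollary~\ref{independent}, so are (2) and (3). \qed

We remark that the pair found in this way introduces no new poles.
After denominators in $x$ are cleared, the proof of
Lemma~\ref{sufficient} gives $LT_2=\Delta QT_2$, where $Q$ is a
polynomial in $N$ and $K$ with coefficients in $\F[x]$. Assume, as is
done in \cite{CHM}, that the decomposition of $T$ and the two
first-order recurrences of $T_2$ hold for all $n,k\ge0$, and that the
coefficients of these recurrences have no poles at the points
$(q^n,q^k)$. For $i,j\ge0$, the ratio $N^iK^jT_2/T_2$ is a product of
shifts of these coefficients, so the identity can be evaluated at each
such point. Consequently
\[ LT(n,k)=(K-1)(LT_1+QT_2)(n,k),\qquad\forall\,n,k\ge0. \]

\section{Examples}

Let $\F=\mathbb Q(q)$ and $H(n,k)=1/\prod_{j=1}^k(1-q^j)$, so that
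$NH=H$ and $KH=H/(1-qy)$.

\medskip
\noindent{\bf Example 1.} The term
\[ T(n,k)=\frac{H(n,k)}{q^n+q^k} \]
has the $q$-NR $(1,\,1-qy,\,1,\,x+y)$ with respect to $K$. Here
$v_{1,1}=qv$, so a $qZ$-pair exists. Explicitly, the identity
$K^{-1}T=q(1+qx)NT-qH$ leads to
\[
L=(N-1)\bigl(q(1+q^{n+1})N-1\bigr),\qquad G=(1-N)K^{-1}T.
\]

\medskip
\noindent{\bf Example 2.} The term
\[ T(n,k)=\frac{H(n,k)}{q^n+q^k+1} \]
has the $q$-NR $(1,\,1-qy,\,1,\,x+y+1)$ with respect to $K$. No two of
the polynomials $q^ix+q^jy+1$ are associates, so $v$ is $\e_y$-free
and improper, and $T$ has no $qZ$-pair. For an operator of order $I$,
the pole that cannot cancel in \eqref{summed} is at $q^Ix+y+1$.

On the other hand, $(K-1)T$ has the $qZ$-pair $(1,T)$. This is the
term of \cite[Example 1]{CHM}, and it has a $q$-NR with
$v=(x+y+1)(x+qy+1)$. Thus the hypothesis that $v$ is $\e_y$-free
cannot be dropped from Lemma~\ref{necessary}.

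\end{document}
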